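\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\allowdisplaybreaks
\keywords{Q-curvature, normal metric, positivity, conformally flat.}
\subjclass{Primary: 53C18, Secondary: 35J30, 31B30.}

\begin{document}
\title{Positivity of all lower order Q-curvatures of conformal metrics on $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the conjecture of Li and Xu that, under a natural condition at infinity, a conformal metric on $\mr^n$ with positive Q-curvature of order $2m$ has positive Q-curvatures of all lower orders. We prove this in the critical dimension $n=2m$ and for $n=2m+1,\,2m+2$. For $m\geq64$ we disprove it in every other dimension. Only finitely many pairs $(n,m)$ remain undecided.
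\end{abstract}
\maketitle

\section{Introduction}

A basic step in the classification of positive solutions to $(-\Delta)^mU=U^{\frac{n+2m}{n-2m}}$ on $\mr^n$ by Lin \cite{Lin} and Wei-Xu \cite{WX} is to show that $(-\Delta)^kU>0$ for all $k<m$. These inequalities are not conformally invariant. Their geometric counterparts concern the Q-curvatures of a smooth metric $g=e^{2u}|dx|^2$ on $\mr^n$, which are given for integers $1\leq k<\frac n2$ by
\begin{equation}\label{def Q}
Q^{(2k)}_g=\frac1{b_k}e^{-(n-b_k)u}(-\Delta)^ke^{b_ku},\qquad b_k:=\frac{n-2k}2,
\end{equation}
and for even $n$ by $Q_g^{(n)}=e^{-nu}(-\Delta)^{\frac n2}u$. The scalar curvature is $R_g=2(n-1)Q_g^{(2)}$. The interplay between the signs of different orders is central to the fourth order theory, as the following result shows.

\begin{theorem}
{\bf (Gursky-Malchiodi \cite{GM})} Let $(M,g)$ be a closed manifold of dimension at least five with $R_g\geq0$, $Q^{(4)}_g\geq0$ and $Q^{(4)}_g\not\equiv0$. Then $R_g>0$, and the Paneitz operator satisfies the strong maximum principle.
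\end{theorem}

On $\mr^n$ one needs a condition at infinity. For instance, $u=|x|^2$ gives a complete metric with $Q_g^{(n)}=0$ and $R_g<0$ for even $n\geq4$. Let $n\geq 2m\geq4$. We call $g=e^{2u}|dx|^2$ \emph{$m$-admissible} if $Q_g^{(2m)}\geq0$ on $\mr^n$ and at least one of the following holds.
\begin{itemize}
\item[(A1)] $R_g\geq0$ outside a compact set.
\item[(A2)] $g$ extends to a smooth metric on $\ms^n$ by stereographic projection.
\item[(A3)] $n=2m$, $g$ is complete, $Q_g^{(n)}e^{nu}\in L^1(\mr^n)$, and the volume entropy
$$\tau(g):=\limsup_{\rho\to\infty}\frac{\log\int_{B_\rho}e^{nu}\ud x}{\log|B_\rho|}$$
is finite. Here $B_\rho=B_\rho(0)$ is the Euclidean ball.
\item[(A4)] $n>2m$ and $Q_g^{(2m)}\geq c|x|^{-2m}$ for $|x|\gg1$ and some $c>0$.
\end{itemize}

\begin{question}\label{question}
If $g$ is $m$-admissible and $u$ is not constant, is $Q_g^{(2k)}>0$ for all $1\leq k<m$?
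\end{question}

For $n>2m$, an affirmative answer was conjectured by Li and Xu \cite{LX} under a slow decay barrier, namely $Q_g^{(2m)}\geq c|x|^s$ near infinity with $s>-2m$. This is a special case of (A4). The critical case $n=2m$ was studied under (A1) by Li, Wei and Xu \cite{LWX} and by V\'etois and Zeitler \cite{VZ}. See also \cite{LX2} for the isoperimetric consequences of $Q_g^{(n)}\geq0$. To our knowledge, the known results stop at order six.

\begin{theorem}\label{thm: known}
{\bf (Li-Xu \cite{LX}, Li-Wei-Xu \cite{LWX}, V\'etois-Zeitler \cite{VZ})} Let $0\not\equiv Q_g^{(2m)}\geq0$. Assume {\rm(A1)} if $n=2m$, and a slow decay barrier if $n>2m$. Then $Q_g^{(2k)}>0$ for $k\leq\min\{2,m-1\}$. If $m\geq4$, then $Q_g^{(6)}>0$ for $n\leq4m-6$, whereas $Q_g^{(6)}$ can be negative somewhere when $n$ is large in terms of $m$.
\end{theorem}

Our first result settles the critical case for all orders, with a pointwise lower bound.

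\begin{theorem}\label{thm: critical}
Let $n=2m\geq4$ and let $g$ be $m$-admissible, with $u$ not constant. Then $R_g>0$ and, for every $1\leq k<m$,
\begin{equation}\label{main inequality}
Q_g^{(2k)}\geq\Big(\frac{n-2k}2\Big)^{k-1}\Big(\frac{m-k}{m-1}\cdot\frac{R_g}{2(n-1)}\Big)^k>0\quad\text{on }\mr^n.
\end{equation}
\end{theorem}

Above the critical dimension an arithmetic condition appears.

\begin{theorem}\label{thm: subcritical}
Let $n>2m\geq4$, $1\leq k<m$ and $p=\frac{n-2k}{n-2m}$. Suppose that
\begin{equation}\label{condition p}
p\ \text{is an integer}\qquad\text{or}\qquad p\geq2\lceil k/2\rceil-1.
\end{equation}
If $g$ is $m$-admissible and $u$ is not constant, then $R_g>0$ and \eqref{main inequality} holds. In particular, for $n=2m+1$ and $n=2m+2$ it holds for all $k<m$.
\end{theorem}

\begin{remark}
Condition \eqref{condition p} is automatic for $k=1,2$. For $k=3$, the range $p\geq2$ in Theorem \ref{thm: known} is larger than ours.
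\end{remark}

The divisibility in \eqref{condition p} is not an artifact of the proof.

\begin{theorem}\label{thm: counter}
In each of the following cases there is a smooth metric on $\ms^n$, conformal to the round one, with $Q^{(2m)}>0$ everywhere and $Q^{(2k)}<0$ somewhere:
\begin{itemize}
\item[(i)] $m\geq4$, $n\geq2m+22$ and $k=m-1$;
\item[(ii)] $m\geq64$, $n\geq2m+3$ and $k=m-1$;
\item[(iii)] $n=2m+d$ and $k=m-j$, where $d,j\geq1$ are fixed, $d$ does not divide $2j$, and $m$ is large in terms of $d$ and $j$.
\end{itemize}
\end{theorem}

Together, these three theorems give the following answer.

\begin{corollary}
For $m\geq64$, the answer to Question \ref{question} is affirmative if and only if $n\in\{2m,2m+1,2m+2\}$. For fixed $d\geq0$ and $j\geq1$, the inequality $Q_g^{(2m-2j)}\geq0$ holds for all $m>j$ and all $m$-admissible metrics on $\mr^{2m+d}$ if and only if $d=0$ or $d$ divides $2j$.
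\end{corollary}

On the sphere, the critical result extends to odd dimensions and to fractional orders, whose definitions are recalled in Section \ref{section: proofs}.

\begin{theorem}\label{thm: fractional}
Let $g$ be a smooth metric conformal to the round metric on $\ms^n$, $n\geq2$. If $Q_g^{(n)}\geq0$, then $Q_g^{(2\gamma)}>0$ for every real $\gamma\in(0,\frac n2)$.
\end{theorem}

Gap theorems for $Q_g^{(2k)}$ with $k=1,2$ were obtained in \cite{LWX}. The bound \eqref{main inequality} gives one for every order.

\begin{theorem}\label{thm: gap}
Let $n=2m\geq4$ and let $g$ be complete and $m$-admissible. If $Q_g^{(2k)}(x)=o(d_g(0,x)^{-2k})$ as $|x|\to\infty$ for some $1\leq k<m$, then $u$ is constant.
\end{theorem}

Our starting point is the method by which Li \cite{Li} found obstructions to prescribed Q-curvature. A geometric condition at infinity forces $u$ to be a logarithmic potential and bounds its total mass, and restrictions on the curvature are then read off from the kernel. Here the mass bound lets us complete the Q-curvature measure to a probability measure, by placing the missing mass at infinity. The potential then extends homogeneously to Minkowski space, where $(-\Delta)^k$ becomes a power of the wave operator \cite{GJMS}. We obtain its sign by adapting the theorem of FitzGerald and Horn \cite{FH} on entrywise powers of positive matrices.

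Section \ref{section: lemmas} contains the integral representations and the positivity lemmas. Theorems \ref{thm: critical}, \ref{thm: subcritical}, \ref{thm: fractional} and \ref{thm: gap} are proved in Section \ref{section: proofs}, and Theorem \ref{thm: counter} in Section \ref{section: sharp}.

\section{Integral representations and positive kernels}\label{section: lemmas}

From now on $a:=\frac{n-2m}2\geq0$, and $c,C$ denote positive constants unless they are additive. For $f\in L^1(\mr^n)\cap L^\infty_{loc}(\mr^n)$, put
$$\mathcal L(f)(x)=\frac2{(n-1)!|\ms^n|}\int_{\mr^n}\log\frac{|y|}{|x-y|}f(y)\ud y,\qquad\alpha=\frac2{(n-1)!|\ms^n|}\int_{\mr^n}f\ud y.$$
By Lemma 2.3 in \cite{Li},
\begin{equation}\label{average}
\frac1{|B_{|x|/2}(x)|}\int_{B_{|x|/2}(x)}\mathcal L(f)\ud y=(-\alpha+o(1))\log|x|\quad\text{as }|x|\to\infty.
\end{equation}
A metric with $f=Q_g^{(n)}e^{nu}\in L^1(\mr^n)$ is called normal if $u-\mathcal L(f)$ is constant. We use the following known facts.

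\begin{theorem}\label{thm: quoted}
Let $g=e^{2u}|dx|^2$ be complete, with $n\geq4$ even and $f=Q_g^{(n)}e^{nu}\in L^1(\mr^n)$.
\begin{itemize}
\item[(i)] {\bf (Theorem 1.1 in \cite{LiAdv})} If $\tau(g)$ is finite, then $g$ is normal and $\alpha=1-\tau(g)\leq1$.
\item[(ii)] {\bf (\cite{CQY}, \cite{Fa}, \cite{NX})} If $R_g\geq0$ near infinity, then $\alpha\leq1$.
\end{itemize}
\end{theorem}

The next two lemmas are of a standard type (compare \cite{CQY}, \cite{LX}, \cite{LWX}). We prove them in order to cover all of (A1)--(A4).

\begin{lemma}\label{lem: critical rep}
If $n=2m$ and $g$ is $m$-admissible, then $f=Q_g^{(n)}e^{nu}$ is integrable, $g$ is normal and $0\leq\alpha\leq2$.
\end{lemma}
\begin{proof}
Case (A3) is Theorem \ref{thm: quoted}(i). In the other cases we claim that, for large $\rho$ and $|x|$,
\begin{equation}\label{growth}
\int_{B_\rho}|\nabla u|\ud x\leq C\rho^{n-1},\qquad u(x)\geq-2\log|x|-C.
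\end{equation}
Under (A2) this is clear, because $u+2\log|x|$ is a smooth function of $x/|x|^2$ near infinity. Under (A1) we have $-\Delta u\geq\frac{n-2}2|\nabla u|^2$ outside a ball. Testing with the square of an annular cutoff gives $\int_{B_{2\rho}\setminus B_\rho}|\nabla u|^2\leq C\rho^{n-2}$. The first bound follows by the Cauchy-Schwarz inequality and summation over dyadic annuli. Also, $e^{\frac{n-2}2u}$ is positive and superharmonic outside a ball, so it is at least $c|x|^{2-n}$ there. This is the second bound.

Let $\eta\geq0$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$, and let $\eta_\rho=\eta(\cdot/\rho)$. By \eqref{growth},
$$\int_{B_\rho}f\ud x\leq\int_{\mr^n}\nabla u\cdot\nabla(-\Delta)^{m-1}\eta_\rho\,\ud x\leq C.$$
Hence $f\in L^1$, and Fubini's theorem gives $\int_{B_\rho}|\nabla\mathcal L(f)|\leq C\rho^{n-1}$. The function $h=u-\mathcal L(f)$ is polyharmonic, so interior estimates yield
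$$|\nabla h(x)|\leq C\rho^{-n}\int_{B_\rho(x)}|\nabla h|\ud y\to0\quad\text{as }\rho\to\infty.$$
Thus $g$ is normal. Comparing \eqref{average} with \eqref{growth} gives $\alpha\leq2$.
\end{proof}

\begin{lemma}\label{lem: subcritical rep}
Let $n>2m$ and let $g$ be $m$-admissible. Put $U=e^{au}$ and $f=(-\Delta)^mU\geq0$. Then $U=c_0+\Phi*f$, where $c_0\geq0$ is a constant and $\Phi=c|x|^{-2a}$ is the fundamental solution of $(-\Delta)^m$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{annulus}
\int_{B_{2\rho}\setminus B_\rho}U\ud x\leq C\rho^n,\qquad\rho\gg1.
\end{equation}
Under (A2), $U$ is bounded. Under (A1), the spherical mean $\bar w$ of $w=e^{\frac{n-2}2u}$ satisfies $(\rho^{n-1}\bar w')'\leq0$ for large $\rho$. So $\bar w$ is bounded, and $U\leq1+w$ gives \eqref{annulus}. Under (A4), we have $f\geq c|x|^{-2m}U^q$ near infinity, with $q=\frac{n+2m}{n-2m}$. Take $\eta$ as above with $\eta\leq1$, choose an integer $l$ with $(l-2m)q\geq l$, and put $I=\int_{|x|>\rho}U^q\eta_{2\rho}^l\ud x$. H\"older's inequality gives
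$$c\rho^{-2m}I\leq\int_{\mr^n}U(-\Delta)^m(\eta_{2\rho}^l)\ud x\leq C\rho^{-2m}I^{\frac1q}\rho^{n(1-\frac1q)}.$$
Hence $I\leq C\rho^n$, which implies \eqref{annulus}.

Fix $x$ and test the equation with $\eta_\rho(y)\Phi(x-y)$ for large $\rho>2|x|$. The terms in which a derivative falls on $\eta_\rho$ are $O(\rho^{-n})$ and are supported in $B_{2\rho}\setminus B_\rho$. By \eqref{annulus},
$$|U(x)-\Phi*(\eta_\rho f)(x)|\leq C$$
with $C$ independent of $x$ and $\rho$. Therefore $\Phi*f$ is finite and $U-\Phi*f$ is a bounded polyharmonic function, hence a constant $c_0$. The mean of $\Phi(\cdot-y)$ over $B_\rho$ is at most $C(\rho+|y|)^{-2a}$. By dominated convergence, the mean of $\Phi*f$ over $B_\rho$ tends to zero. Since $U>0$, we get $c_0\geq0$.
\end{proof}

We now pass to $\mr^{n+2}$, with coordinates $X=(t,x,r)\in\mr\times\mr^n\times\mr$. Set
$$X_0=(1,0,0),\qquad\Box=4\partial_t\partial_r-\Delta_x,\qquad\iota F(x)=F(1,x,|x|^2),$$
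$$\ell_z(X)=t-2x\cdot z+r|z|^2\quad(z\in\mr^n).$$
The following lemma is the flat case of the construction in \cite{GJMS}.

\begin{lemma}\label{lem: ambient}
If $F$ is smooth on an open cone and homogeneous of degree $k-\frac n2$, then $(-\Delta)^k\iota F=\iota\Box^kF$.
\end{lemma}
\begin{proof}
If $G$ is homogeneous of degree $w$, the chain rule and Euler's identity for $\partial_rG$ give
$$-\Delta\iota G=\iota\Box G-4\big(w-1+\tfrac n2\big)\iota\partial_rG.$$
Write $(s)_i=s(s+1)\cdots(s+i-1)$. By induction on $j$,
$$(-\Delta)^j\iota F=\sum_{i=0}^j\binom ji(-4)^i(k-j)_i\,\iota\Box^{j-i}\partial_r^iF,$$
the inductive step being the identity
$$\binom ji(k-j)_i+\binom j{i-1}(k-j)_{i-1}(k-2j+i-2)=\binom{j+1}i(k-j-1)_i.$$
For $j=k$ only the term $i=0$ survives.
\end{proof}

We call a real function $G$, smooth near $X_0$, \emph{$d$-positive} if
$$P(\partial)^2G(X_0)\geq0\quad\text{for every real polynomial $P$ of degree at most $d$.}$$
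This property is preserved by integration against positive measures and by smooth limits. The function $\ell_z^{-s}$ with $s>0$ is $d$-positive for every $d$, since
$$P(\partial)^2\ell_z^{-s}=\frac1{\Gamma(s)}\int_0^\infty P(-\lambda\nabla\ell_z)^2e^{-\lambda\ell_z}\lambda^{s-1}\ud\lambda.$$
The next lemma is a version for Taylor coefficients of the FitzGerald-Horn theorem \cite{FH}. Its threshold does not depend on the number of variables.

\begin{lemma}\label{lem: powers}
Products of $d$-positive functions are $d$-positive. If $G$ is $d$-positive with $d\geq1$ and $G(X_0)=1$, then $G^s$ is $d$-positive whenever $s$ is a non-negative integer or $s\geq d-1$.
\end{lemma}
\begin{proof}
We work with formal power series in $(X,Y)$, modulo the monomials whose degree in $X$ or in $Y$ exceeds $d$. Call such a series positive if its matrix of coefficients is symmetric and positive semidefinite. Equivalently, it is a finite sum $\sum_i\phi_i(X)\phi_i(Y)$. Products of positive series are therefore positive.

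Let $K(X,Y)$ be the Taylor series of $G(X_0+X+Y)$. Since
$$P(\partial_X)P(\partial_Y)K(0,0)=P(\partial)^2G(X_0),$$
the function $G$ is $d$-positive exactly when $K$ is positive. This proves the first assertion.

If $K$ is positive and $K(0,0)=1$, then the Schur complement $K(X,Y)-K(X,0)K(0,Y)$ is positive. Hence so is
$$H=\frac{K(X,Y)}{K(X,0)K(0,Y)}-1.$$
As $H(0,Y)=0$, we have $H^{d+1}=0$, and so
$$K^s=K(X,0)^sK(0,Y)^s\sum_{j=0}^d\binom sjH^j.$$
For the stated values of $s$, all these binomial coefficients are non-negative.
\end{proof}

Given a probability measure $\nu$ on $\mr^n$, define
\begin{equation}\label{u nu}
u_\nu=\begin{cases}-\int\log(\iota\ell_z)\,\ud\nu(z),&a=0,\\[2pt] \frac1a\log\int(\iota\ell_z)^{-a}\ud\nu(z),&a>0,\end{cases}\qquad\sigma(\nu)=2\iint|z-z'|^2\ud\nu(z)\ud\nu(z').
\end{equation}
If $\nu$ has compact support, then $u_\nu$ is smooth near the origin and $u_\nu(0)=0$.

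\begin{lemma}\label{lem: key}
Let $\nu$ have compact support, $1\leq k<m$ and $b=b_k$. Assume that $a=0$, or that $p=b/a$ satisfies \eqref{condition p}. Then
\begin{equation}\label{key}
(-\Delta)^ke^{bu_\nu}(0)\geq\big(b(m-k)\sigma(\nu)\big)^k,
\end{equation}
with equality when $k=1$.
\end{lemma}
\begin{proof}
Near $X_0$, define
\begin{align*}
W&=-\int\log\ell_z\,\ud\nu,& F&=e^{bW},& F_*&=F&&\text{if }a=0,\\
W&=\int\ell_z^{-a}\ud\nu,& F&=W^p,& F_*&=W^{p-2}&&\text{if }a>0.
\end{align*}
In both cases $F(X_0)=1$, $\iota F=e^{bu_\nu}$, and $F$ is homogeneous of degree $-b=k-\frac n2$. For $a=0$, the homogeneity uses that $\nu$ has mass one. Put $M_j=\Box^jF(X_0)$. By Lemma \ref{lem: ambient}, the left side of \eqref{key} is $M_k$.

The bilinear form associated with $\Box$ is
$$\langle\ud G,\ud G'\rangle=2(G_tG'_r+G_rG'_t)-\nabla_xG\cdot\nabla_xG',$$
and $\langle\ud\ell_z,\ud\ell_{z'}\rangle=2|z-z'|^2$. In particular, $\Box$ annihilates every function of a single $\ell_z$, so $\Box W=0$. The chain rule now gives
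\begin{equation}\label{box F}
\Box F=b(b-a)F_*S,\qquad S=2\iint|z-z'|^2\ell_z^{-a-1}\ell_{z'}^{-a-1}\ud\nu(z)\ud\nu(z').
\end{equation}
Since $b-a=m-k$, we obtain $M_1=b(m-k)\sigma(\nu)\geq0$. By Lemma \ref{lem: powers}, $S$ is $d$-positive for every $d$.

We claim that, for $i\geq1$,
\begin{equation}\label{claim}
F\text{ is $2i$-positive if }2i\leq k,\qquad\Box F\text{ is $2i$-positive if }2i+1\leq k.
\end{equation}
If $a=0$, then $F=F_*=\lim_{N\to\infty}(\int\ell_z^{-b/N}\ud\nu)^N$ smoothly near $X_0$, so this function is $d$-positive for every $d$. If $a>0$, then $W$ is $d$-positive for every $d$. When $p$ is an integer we have $p\geq2$, so the same is true of $F$ and $F_*$. Otherwise \eqref{condition p} gives $p\geq2i-1$ when $2i\leq k$, and $p-2\geq2i-1$ when $2i+1\leq k$. In every case \eqref{claim} follows from Lemma \ref{lem: powers} and \eqref{box F}.

Finally we prove $M_j\geq M_1^j$ for $1\leq j\leq k$ by induction. Let $j\geq2$ and apply \eqref{claim} with $P(\partial)=\Box^i-M_1^i$, where $i=\lfloor j/2\rfloor$. According to the parity of $j$, we get
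$$M_{2i}\geq2M_1^iM_i-M_1^{2i}\geq M_1^{2i}\quad\text{or}\quad M_{2i+1}\geq2M_1^iM_{i+1}-M_1^{2i+1}\geq M_1^{2i+1}.$$
The case $j=k$ is \eqref{key}.
\end{proof}

\section{Proofs}\label{section: proofs}

{\bf Proof of Theorems \ref{thm: critical} and \ref{thm: subcritical}:}
The representations in Lemmas \ref{lem: critical rep} and \ref{lem: subcritical rep} are preserved by translations, so it is enough to work at the origin. For $z=y/|y|^2$ we have
$$\frac{|x-y|^2}{|y|^2}=\iota\ell_z(x).$$
Let $T_*$ denote the push-forward under $y\mapsto y/|y|^2$, and set
\begin{equation}\label{def nu}
\nu=\begin{cases}\big(1-\frac\alpha2\big)\delta_0+\frac1{(n-1)!|\ms^n|}T_*(f\ud y),&n=2m,\\[3pt] U(0)^{-1}\big(c_0\delta_0+T_*(\Phi f\ud y)\big),&n>2m.\end{cases}
\end{equation}
Because $f\geq0$, $\alpha\leq2$ and $c_0\geq0$, this is a probability measure. The two lemmas state precisely that $u-u(0)=u_\nu$.

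The function $|y|^{-2a-j}$ is locally integrable for $j<2m$, and $f$ is locally bounded. Hence $\nu$ has finite moments of all orders less than $2m$, and the potentials in the two lemmas may be differentiated $2m-1$ times under the integral sign. The derivatives of order $j$ of $(\iota\ell_z)^{-a}$ and of $\log\iota\ell_z$ at $x=0$ are homogeneous polynomials of degree $j$ in $z$. Consequently, both sides of \eqref{key} are fixed polynomials in the moments of $\nu$ of order at most $2k$.

Apply Lemma \ref{lem: key} to the normalized restrictions of $\nu$ to large balls and pass to the limit. This proves \eqref{key} for $\nu$, as well as the equality for $k=1$. In view of \eqref{def Q},
\begin{equation}\label{Q and sigma}
Q_g^{(2)}(0)=(m-1)\sigma(\nu)e^{-2u(0)},\qquad Q_g^{(2k)}(0)\geq b_k^{k-1}\big((m-k)\sigma(\nu)e^{-2u(0)}\big)^k.
\end{equation}
This gives the first inequality in \eqref{main inequality}. If $\sigma(\nu)=0$, then $\nu$ is a point mass. Since $\nu$ has no atom outside the origin, $\nu=\delta_0$ and $u$ is constant. Otherwise $R_g(0)>0$. \qed

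\vspace{1em}
{\bf Proof of Theorem \ref{thm: fractional}:}
Write $g=e^{2w}g_0$ on $\ms^n\subset\mr^{n+1}$ and let $b=\frac n2-\gamma$. The operator $\mathcal P_{2\gamma}$ multiplies spherical harmonics of degree $l$ by $\Gamma(l+n-b)/\Gamma(l+b)$, and
$$Q_g^{(2\gamma)}=b^{-1}e^{-(n-b)w}\mathcal P_{2\gamma}e^{bw},\qquad Q_g^{(n)}=e^{-nw}\big(\mathcal P_nw+(n-1)!\big).$$
We use the conformal covariance and the Green's functions of these operators (see \cite{Be}, \cite{Br}). They give
\begin{equation}\label{bubble}
\mathcal P_{2\gamma}(1-x\cdot\xi)^{-b}=\begin{cases}c_1(1-|\xi|^2)^\gamma(1-x\cdot\xi)^{b-n},&|\xi|<1,\\ c_2\delta_\xi,&|\xi|=1,\end{cases}
\end{equation}
with $c_1,c_2>0$, and also
$$w(x)=C-\int_{\ms^n}\log(1-x\cdot y)\ud\mu(y),\qquad\ud\mu=\frac{Q_g^{(n)}\ud V_g}{(n-1)!|\ms^n|}.$$
Here $\mu$ is a probability measure with bounded density. After scaling $g$, we may take $C=0$.

Approximate $\mu$ weakly by finitely supported probability measures $\mu_N=\sum t_i\delta_{y_i}$. Let $(D_i)$ have the Dirichlet distribution with parameters $(bt_i)$, and let $\pi_N$ be the law of $\sum D_iy_i$. Feynman's parameter formula, which is the finite case of the Cifarelli-Regazzini identity \cite{CR}, reads
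$$\prod_i(1-x\cdot y_i)^{-bt_i}=\int(1-x\cdot\xi)^{-b}\ud\pi_N(\xi),\qquad|x|<1.$$
A subsequence of $\pi_N$ converges weakly to a probability measure $\pi$ on the closed unit ball, and
\begin{equation}\label{mixture}
\exp\Big(-b\int\log(1-x\cdot y)\ud\mu(y)\Big)=\int(1-x\cdot\xi)^{-b}\ud\pi(\xi),\qquad|x|<1.
\end{equation}
The expectation of $D_iD_j$ is $(bt_it_j+\delta_{ij}t_i)/(b+1)$. Therefore
$$\int|\xi|^2\ud\pi=\frac{1+b|\int y\,\ud\mu|^2}{1+b}<1,$$
and $\pi$ charges the open ball.

Now let $x$ tend radially to $\ms^n$ in \eqref{mixture}. The left side tends to $e^{bw}$, so the integral on the right is finite at the limit point by Fatou's lemma. Since $1-\theta s\geq\frac12(1-s)$ for $|s|\leq1$ and $0\leq\theta\leq1$, dominated convergence shows that \eqref{mixture} holds on $\ms^n$. As $2b<n$, the functions $(1-x\cdot\xi)^{-b}$ are uniformly bounded in $L^1(\ms^n)$. We may thus apply \eqref{bubble} under the integral, in the sense of distributions, and obtain
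$$\mathcal P_{2\gamma}e^{bw}\geq c_12^{b-n}\int(1-|\xi|^2)^\gamma\ud\pi(\xi)>0.$$
The left side is smooth, so the inequality holds pointwise. \qed

\vspace{1em}
{\bf Proof of Theorem \ref{thm: gap}:}
Suppose that $u$ is not constant, so that $f=Q_g^{(n)}e^{nu}\not\equiv0$ by Lemma \ref{lem: critical rep}. Completeness excludes (A2), and Theorem \ref{thm: quoted} gives $\alpha\leq1$. Hence the measure \eqref{def nu}, formed at any base point $x$, has mass at least $\frac12$ at the origin, and $\sigma(\nu)\geq2\int|z|^2\ud\nu$. By \eqref{Q and sigma},
$$R_g(x)e^{2u(x)}\geq c\int_{\mr^n}\frac{f(y)}{|x-y|^2}\ud y\geq\frac c{|x|^2},\qquad|x|\geq1.$$
Since $R_g>0$, the function $u$ is superharmonic. Its minimum over $\overline{B_\rho}$ is attained at some $x_\rho\in\partial B_\rho$, and then $d_g(0,x_\rho)\geq\rho e^{u(x_\rho)}$. It follows that $R_g(x_\rho)d_g(0,x_\rho)^2\geq c$ for all $\rho\geq1$. By \eqref{main inequality}, this contradicts the decay of $Q_g^{(2k)}$. \qed

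\section{Sharp range of dimensions}\label{section: sharp}

In this section $a>0$, $b=b_k$ and $p=b/a$. Our examples concentrate at two points. To our knowledge, so do the sixth order examples in \cite{VZ}. Let
$$g_\varepsilon=U_\varepsilon^{2/a}|dx|^2,\qquad U_\varepsilon=(\varepsilon^2+|x|^2)^{-a}+(1+\varepsilon^2|x|^2)^{-a}.$$
Lemma \ref{lem: ambient}, applied to $(\varepsilon^2t+r)^{-a}$ and $(t+\varepsilon^2r)^{-a}$, shows that $(-\Delta)^mU_\varepsilon>0$. The metric $g_\varepsilon$ is invariant under $x\mapsto x/|x|^2$. It therefore extends smoothly to $\ms^n$, with $Q^{(2m)}>0$ everywhere.

Put $s=\log|x|$ and $\varphi(s)=\cosh^p(as)$. As $\varepsilon\to0$, $U_\varepsilon^p$ converges to $2^p|x|^{-b}\varphi$ in $C^\infty_{loc}(\mr^n\setminus\{0\})$. Since $n=2b+2k$, a computation on powers of $|x|$ gives
$$(-\Delta)^k(|x|^{-b}\varphi)=|x|^{-b-2k}P_k\varphi,\qquad P_k=\prod_{j=0}^{k-1}\big((b+2j)^2-\partial_s^2\big).$$
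It thus suffices to show that $P_k\varphi$ takes a negative value. We keep $a$ and $b$ fixed and let $k$ vary, so that $m=k+b-a$.

\begin{lemma}\label{lem: monotone}
If $k\geq1$ and $P_k\varphi$ takes a negative value, then so does $P_{k+1}\varphi$.
\end{lemma}
\begin{proof}
Suppose that $P_{k+1}\varphi\geq0$, and let $\beta=b+2k$ and $\delta>0$. The function $\psi=P_k\varphi+\delta\cosh(\beta s)$ satisfies $\beta^2\psi-\psi''\geq0$. It tends to $+\infty$ at both ends, because $P_k\varphi=O(e^{b|s|})$. It cannot have a negative minimum, so $\psi\geq0$. Letting $\delta\to0$ gives $P_k\varphi\geq0$.
\end{proof}

Set $e_i=\cosh^{p-2i}(as)$ and $\lambda_i=2ia-b$. Then $e_0=\varphi$ and
\begin{equation}\label{recursion}
(\lambda_i^2-\partial_s^2)e_i=\lambda_i(\lambda_i+a)e_{i+1}.
\end{equation}
If $\lambda_i>0$, then $e_i$ is a Schwartz function. Its Fourier transform is given by the classical formula
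\begin{equation}\label{fourier}
\frac{\widehat{e_i}(\xi)}{\widehat{e_i}(0)}=\frac{|\Gamma(\frac{\lambda_i+\sqrt{-1}\xi}{2a})|^2}{\Gamma(\frac{\lambda_i}{2a})^2}=\prod_{l\geq i}\Big(1+\frac{\xi^2}{\lambda_l^2}\Big)^{-1}.
\end{equation}

\vspace{1em}
{\bf Proof of Theorem \ref{thm: counter}:}
(i) Here $b=a+1$ and $a\geq11$. By Lemma \ref{lem: monotone}, we only need to treat $k=3$. Three applications of \eqref{recursion} give
$$P_3\varphi=(a+1)e_1(A_0-A_1y+A_2y^2),\qquad y=\cosh^{-2}(as)\in(0,1],$$
where
\begin{align*}
A_0&=96(a+1)(a+2),\\
A_1&=8(a+1)(a-1)(2a-1)(a-4),\\
A_2&=(a-1)(2a-1)(3a-1)(4a-1).
\end{align*}
The vertex $y=\frac{4(a+1)(a-4)}{(3a-1)(4a-1)}$ lies in $(0,1)$. Moreover,
$$\frac{A_1^2}{4A_0A_2}=\frac{(a-4)^2}6\cdot\frac{a+1}{a+2}\cdot\frac{a-1}{3a-1}\cdot\frac{2a-1}{4a-1}$$
is increasing for $a>4$ and equals $\frac{123480}{107328}>1$ at $a=11$. Hence $P_3\varphi$ is negative at the vertex.

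(ii) Here $b=a+1$, $a\geq\frac32$ and $k\geq63$. We have $P_1\varphi=(a+1)e_1$ and $\lambda_1=a-1>0$, so $P_k\varphi$ is a Schwartz function. If it were non-negative, then
$$\Lambda(\xi):=\frac{\widehat{P_k\varphi}(\xi)}{\widehat{P_k\varphi}(0)}=\prod_{j=1}^{k-1}\Big(1+\frac{\xi^2}{(a+1+2j)^2}\Big)\prod_{l=0}^\infty\Big(1+\frac{\xi^2}{((2l+1)a-1)^2}\Big)^{-1}$$
would be at most $1$. Take $\xi=140a/3$. Every factor is then increasing in $a$, and comparison with $a=\frac32$ gives
$$\log\Lambda(\xi)\geq\sum_{j=1}^{62}h(4j+5)-\sum_{l=0}^\infty h(6l+1),\qquad h(y)=\log\Big(1+\frac{140^2}{y^2}\Big).$$
The function $h$ is convex on $(0,\infty)$. It has the primitive $H(y)=yh(y)+280\arctan\frac y{140}$, with $H(\infty)=140\pi$. The trapezoid and midpoint inequalities yield
\begin{align*}
\sum_{j=1}^{62}h(4j+5)&\geq\frac{H(257)-H(9)}4+\frac{h(9)-h(257)}2>77.4,\\
\sum_{l=0}^\infty h(6l+1)&\leq h(1)+\frac{140\pi-H(4)}6<77.2.
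\end{align*}
Here we used $H(257)>366.9$, $H(9)<67.5$, $h(9)-h(257)>5.2$, $h(1)<9.9$ and $H(4)>36.4$. Thus $\Lambda(\xi)>1$, and $P_k\varphi$ takes a negative value.

(iii) Now $p=1+\frac{2j}d$ is not an integer. This forces $d\geq3$, so $a>1$. By Lemma \ref{lem: monotone}, it is enough to rule out that $P_k\varphi\geq0$ for all $k$. Suppose that this holds, and put
$$\Pi_k(y)=\prod_{l=0}^{k-1}\Big(1-\frac y{(b+2l)^2}\Big),\qquad\Theta_k(y)=\frac{1-\Pi_k(y)}y,\qquad\psi_k=\Pi_k(\partial_s^2)\varphi\geq0.$$
All constants below are independent of $k$. As $k\to\infty$, $\Pi_k(-\xi^2)$ increases to
$$\Pi_\infty(-\xi^2)=\frac{\Gamma(b/2)^2}{|\Gamma((b+\sqrt{-1}\xi)/2)|^2}\leq Ce^{2|\xi|}.$$
Comparing coefficients, we get $|\Pi_k(\lambda^2)|+|\Theta_k(\lambda^2)|\leq Ce^{2|\lambda|}$ for real $\lambda$. For $s\neq0$ we also have the expansion
\begin{equation}\label{series}
\varphi(s)=2^{-p}\sum_{i=0}^\infty\binom pie^{-\lambda_i|s|},
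\end{equation}
whose coefficients are bounded. Termwise differentiation gives $|\Theta_k(\partial_s^2)\varphi|\leq C$ for $4\leq|s|\leq5$. Let $\chi\geq0$ be a cutoff equal to $1$ on $[-4,4]$ and supported in $[-5,5]$. Then
\begin{equation}\label{local mass}
\int_{-4}^4\psi_k\ud s\leq\int\chi\psi_k\ud s=\int\chi\varphi\,\ud s-\int\chi''\,\Theta_k(\partial_s^2)\varphi\,\ud s\leq C.
\end{equation}

Fix an integer $N>p/2$, so that $\lambda_N>0$, and let $D=\prod_{i=0}^{N-1}(\lambda_i^2-\partial_s^2)$. By \eqref{recursion},
$$D\varphi=\kappa e_N,\qquad\kappa=a^{2N}p(p-1)\cdots(p-2N+1)\neq0.$$
Since $D$ annihilates the first $N$ terms of \eqref{series}, we have $|D\psi_k|\leq Ce^{-\lambda_N|s|}$ for $|s|\geq3$. Split the Fourier integral of $D\psi_k$ with a cutoff equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. The outer part is bounded. In the inner part we integrate by parts and use \eqref{local mass}. This gives
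$$|\kappa|\,\Pi_k(-\xi^2)\,\widehat{e_N}(\xi)=|\widehat{D\psi_k}(\xi)|\leq C(1+|\xi|)^{2N}.$$
Let $k\to\infty$. By \eqref{fourier} and Stirling's formula, the limit of the left side is comparable, for large $|\xi|$, to a power of $|\xi|$ times $\exp\big(\frac\pi2(1-\frac1a)|\xi|\big)$. As $a>1$, this is a contradiction. \qed

\vspace{1em}
By Theorems \ref{thm: critical} and \ref{thm: subcritical}, the answer to Question \ref{question} is affirmative when $m\leq3$ or $n\leq2m+2$. We have not optimized the constants in Theorem \ref{thm: counter}, and our results leave the following finite range undecided.

\begin{question}
For which pairs with $4\leq m\leq63$ and $2m+3\leq n\leq2m+21$ is the answer to Question \ref{question} affirmative?
\end{question}

\end{document}
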